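\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\phidim}{\phi\mathsf{dim}\,}
\newcommand{\gldim}{\mathsf{gl.dim}\,}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pd}{\mathsf{pd}}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\rad}{\mathsf{rad}\,}
\newcommand{\coker}{\mathsf{coker}\,}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\End}{\mathsf{End}}

\title{The $\phi$-Dimension of a Tensor Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson and Igusa disproved the $\phi$-dimension conjecture by tensoring one particular algebra with one particular self-injective algebra. We show that for every finite dimensional algebra $A$ and every non-semisimple self-injective algebra $B$, the $\phi$-dimension of $A\otimes B$ equals the self-injective dimension of $A$. We also decide when the tensor product of any two algebras of infinite global dimension has finite $\phi$-dimension. We then prove that the least dimension of an algebra of infinite $\phi$-dimension is six, attained by a commutative algebra proposed by Hanson and Igusa. Finally, we give an algebra of finite $\phi$-dimension whose tensor product with every non-semisimple algebra has infinite $\phi$-dimension.
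\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an arbitrary field. By an \emph{algebra} we mean a nonzero finite dimensional $K$-algebra, and by a \emph{module} a finitely generated left module. Unadorned tensor products are over $K$. For an algebra $\Lambda$, we write $\Omega M$ for the kernel of the projective cover of a module $M$, and $\id\,\Lambda$ for the injective dimension of the left regular module. The algebra is \emph{Gorenstein} if both $\id\,\Lambda$ and $\id\,\Lambda^{op}$ are finite.

In their work on the finitistic dimension, Igusa and Todorov \cite{IT} attached to each module $M$ a natural number $\phi(M)$, which agrees with $\pd\,M$ whenever the latter is finite. The supremum of these numbers is the \emph{$\phi$-dimension} of $\Lambda$. It satisfies
$$\mathsf{fin.dim}\,\Lambda\leq\phidim\Lambda\leq\id\,\Lambda\leq\gldim\Lambda.$$
Lanzilotta-Mata \cite{LM} showed that it is finite for Gorenstein algebras and for monomial relation algebras, and Fernandes-Lanzilotta-Mendoza \cite{FLM} showed that its finiteness is a derived invariant. Further results are surveyed in \cite{BLM}.

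The $\phi$-dimension conjecture of \cite{FLM} asserted that $\phidim\Lambda$ is always finite. It was disproved independently by Hanson-Igusa \cite{HI} and Barrios-Mata \cite{BM1}, with algebras of dimension 54 and 60 respectively. The first of these is the tensor product of a radical square zero algebra on four vertices with $A_3^{CT}$, the radical square zero algebra of an oriented 3-cycle. More recently, the preprint \cite{OAI} has given an algebra of infinite finitistic dimension, and hence of infinite $\phi$-dimension.

These results concern specially constructed algebras. In \cite[Section 7]{HI}, Hanson and Igusa ask for a general way to recognize infinite $\phi$-dimension and for a simpler example. As a candidate, they propose $K[x,y,z]/(x^2,y^2,z^2,xy)$. The purpose of this paper is to replace their theorem by a formula valid for all algebras, and to show that their candidate is a counterexample of the least possible dimension.

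\subsection{Our Results}

Our main result is the following.

\begin{theorem}[Theorem \ref{thm:tensor}]\label{intro:tensor}
Let $A$ and $B$ be algebras with $\gldim B=\infty$. Then
$$\id\,A\leq\phidim(A\otimes B)\leq\id\,A+\id\,B.$$
In particular:
\begin{enumerate}
\item If $B$ is self-injective and not semisimple, then $\phidim(A\otimes B)=\id\,A$.
\item If $A$ also has infinite global dimension, then $\phidim(A\otimes B)$ is finite if and only if $\id\,A$ and $\id\,B$ are both finite.
\end{enumerate}
\end{theorem}

The upper bound follows from known results; the new statement is the lower bound. It shows that $\phidim(A\otimes A_3^{CT})=\id\,A$ for every $A$, which contains the main theorem of \cite{HI} (Example \ref{ex:HI}). The hypothesis on $B$ cannot be weakened: for each $B$ of finite global dimension, the lower bound fails for some $A$ (Proposition \ref{prop:sharp}).

Throughout the paper we put
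$$R=K[x,y]/(x,y)^2,\qquad C=K[z]/(z^2),$$
and we let $B_0$ be the path algebra of $1\to2$. The candidate of Hanson and Igusa is $R\otimes C$.

\begin{theorem}[Theorem \ref{thm:six}]
The six-dimensional commutative algebra $K[x,y,z]/(x^2,y^2,z^2,xy)$ has infinite $\phi$-dimension. Every algebra of dimension at most five has finite $\phi$-dimension.
\end{theorem}

One can also read \cite{HI} as saying that tensoring with $A_3^{CT}$ can destroy the finiteness of the $\phi$-dimension. Our last theorem says that every non-semisimple algebra can do this, even one of finite global dimension.

\begin{theorem}[Theorem \ref{thm:universal}]
There is an algebra $A$ of dimension $33$ such that $\phidim A\leq2$ and $\phidim(A\otimes B)=\infty$ for every algebra $B$ which is not semisimple.
\end{theorem}

For example, the algebra of triangular $2\times2$ matrices over this $A$ has infinite $\phi$-dimension. This contrasts with the finiteness results of \cite{BM1,BM2} for triangular matrix algebras and Morita contexts, which restrict the bimodules involved.

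\subsection{Organization}

Section \ref{sec:idea} explains the idea of the proof in the language of chain complexes. In Section \ref{sec:phi}, we recall the $\phi$ function and show how to bound it from below using morphisms. In Section \ref{sec:tensor}, we prove the main theorem and examine its sharpness. Section \ref{sec:six} treats algebras of dimension at most six, and Section \ref{sec:finite} treats factors of finite global dimension. Section \ref{sec:conclusion} lists what is left open.

\section{A Brief Description of the Method}\label{sec:idea}

This section is motivation only, and no proof depends on it. To make the $\phi$-dimension large, one needs two modules whose syzygies become isomorphic only after many steps. It is easier to find a \emph{morphism} whose syzygies factor through a projective only after many steps, and we will see that such a morphism produces the two modules.

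Let $P$ be a projective resolution of an $A$-module $M$, and let $\xi:P_n\to A$ represent a nonzero element of $\Ext^n_A(M,A)$. Following \cite{HI}, regard the truncated resolution
$$M\leftarrow P_0\leftarrow\cdots\leftarrow P_{n-1}\leftarrow\Omega^nM$$
as a single object of the category of complexes. The cocycle $\xi$ gives a chain map from it to the complex consisting of $A$ in degree $n$. Taking a syzygy moves the truncation one step along $P$. For $1\leq i\leq n$, the $i$-th syzygy of our chain map is again given by $\xi$, and it factors through a projective complex exactly when $\xi$ factors through the differential leaving $P_n$. For $i<n$ this differential is $P_n\to P_{n-1}$, and there is no factorization. For $i=n$ it is $P_n\to\Omega^nM$, and there is one.

Periodic complexes are modules over $A\otimes A_3^{CT}$ or $A\otimes C$. For a general second factor $B$, the role of the differential will be played by a minimal projective resolution over $B$.

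\section{The $\phi$ Function and Stable Morphisms}\label{sec:phi}

Let $\Lambda$ be an algebra. Let $K_0(\Lambda)$ be the abelian group with a generator $[M]$ for each isomorphism class of modules, and with relations $[M\oplus N]=[M]+[N]$ and $[P]=0$ for $P$ projective. It is free on the classes of the indecomposable non-projective modules. Thus $[M]=[N]$ if and only if $M$ and $N$ are isomorphic up to projective summands, that is, isomorphic in the stable category. We write $\sHom$ for morphisms modulo those which factor through a projective.

The rule $L[M]=[\Omega M]$ defines an endomorphism of $K_0(\Lambda)$. By Schanuel's lemma, $L[M]$ is the class of the kernel of any epimorphism from a projective onto $M$.

\begin{definition}[\cite{IT}]
Let $\langle\add M\rangle$ be the subgroup of $K_0(\Lambda)$ generated by the summands of $M$. Then $\phi(M)$ is the least $t\geq0$ such that the groups $L^s\langle\add M\rangle$ with $s\geq t$ all have the same rank.
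\end{definition}

The next lemma collects known facts; see \cite[Proposition 3.9]{LMM} and \cite{LM} for (1)--(3).

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item We have $\phidim\Lambda\leq n$ if and only if $\ker L^{n+1}=\ker L^n$. In particular, if $a\in K_0(\Lambda)$ is killed by some power of $L$ but not by $L^{n-1}$, then $\phidim\Lambda\geq n$.
\item If $L^sK_0(\Lambda)$ is finitely generated for some $s$, then $\phidim\Lambda<\infty$.
\item We have $\phidim\Lambda\leq\id\,\Lambda$.
\item If $0\to X\to Y\to Z\to0$ is exact and $\pd\,Y\leq d$, then $L^{d+1}[Z]=L^d[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $K_0(\Lambda)$ is torsion free, $\phi(M)\leq n$ if and only if each element of $\langle\add M\rangle$ killed by a power of $L$ is killed by $L^n$. Every element of $K_0(\Lambda)$ lies in some $\langle\add M\rangle$.

(2) The kernels of the powers of $L$ on $L^sK_0(\Lambda)$ stabilize, so (1) applies.

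(3) Let $n=\id\,\Lambda<\infty$ and suppose $L^{n+1}([M]-[N])=0$. After adding projective summands, we obtain exact sequences $0\to W\to P\to\Omega^nM\to0$ and $0\to W\to P'\to\Omega^nN\to0$ with $P,P'$ projective. The functor $\Ext^1(-,\Lambda)$ vanishes on $n$-th syzygies, so the pushout of $P\leftarrow W\to P'$ is isomorphic to both $\Omega^nM\oplus P'$ and $\Omega^nN\oplus P$. Hence $L^n([M]-[N])=0$.

(4) The horseshoe lemma gives an exact sequence $0\to\Omega^dX\to P\to\Omega^dZ\to0$ with $P$ projective.
\end{proof}

\begin{definition}
Let $g:M\to N$ be a morphism, and choose an epimorphism $p:P\to N$ with $P$ projective. We define
$$E(g)=\ker\big((g,p):M\oplus P\to N\big),\qquad\delta(g)=[M]+L[N]-[E(g)]\in K_0(\Lambda).$$
\end{definition}

The class $[E(g)]$ does not depend on $p$. Indeed, a second choice $p':P'\to N$ factors through $p$ and conversely, so $\ker(g,p)\oplus P'\cong\ker(g,p,p')\cong\ker(g,p')\oplus P$. Part (3) of the next lemma is a stable version of Miyata's splitting criterion \cite{Miy}, proved by the usual dimension count.

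\begin{lemma}\label{lem:delta}
Let $g:M\to N$ be a morphism.
\begin{enumerate}
\item The class $[E(g)]$ depends only on the class of $g$ in $\sHom(M,N)$.
\item If $g$ is injective, then $[E(g)]=L[\coker g]$.
\item We have $\delta(g)=0$ if and only if $g$ factors through a projective.
\item Let $q:Q\to M$ and $p:P\to N$ be epimorphisms from projectives, let $\tilde g:Q\to P$ lift $g$, and let $g':\ker q\to\ker p$ be its restriction. Then $L\delta(g)=\delta(g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map $M\to N$ which factors through a projective has the form $ps$. The maps $(g+ps,p)$ and $(g,p)$ differ by an automorphism of $M\oplus P$.

(2) In this case $E(g)\cong p^{-1}(gM)=\ker(P\to\coker g)$.

(3) Put $N'=\ker p$. If $g$ factors through a projective, then $[E(g)]=[E(0)]=[M]+[N']$ by (1). In general, the exact sequence $0\to N'\to E(g)\xrightarrow{\pi}M\to0$ gives a sequence
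$$\sHom(M,N')\to\sHom(M,E(g))\xrightarrow{\pi_*}\sHom(M,M)$$
which is exact in the middle. To see this, suppose that $\pi u$ factors through a projective. Lifting that factorization along $\pi$ and subtracting it from $u$ gives a map into $N'$.

Now $g\pi$ factors through $P$. So if $g$ does not factor through a projective, the image of $\pi_*$ does not contain the identity. Then $\dim\sHom(M,E(g))<\dim\sHom(M,M\oplus N')$, and $\delta(g)\neq0$.

(4) Choose an epimorphism $p':P'\to\ker p$ with $P'$ projective. The map
$$Q\oplus P'\to E(g),\qquad(u,v)\mapsto(qu,-\tilde gu-p'v)$$
is surjective with kernel $E(g')$. Hence $L[E(g)]=[E(g')]$, and the claim follows.
\end{proof}

\section{Syzygies over a Tensor Product}\label{sec:tensor}

The goal of this section is to prove our main theorem.

\begin{theorem}\label{thm:tensor}
Let $A$ and $B$ be algebras with $\gldim B=\infty$. Then $\id\,A\leq\phidim(A\otimes B)\leq\id\,A+\id\,B$.
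\end{theorem}

We deduce it from the following statement.

\begin{proposition}\label{prop:key}
Let $n$ be an integer with $1\leq n\leq\min\{\id\,A,\gldim B\}$. Then there is $a\in K_0(A\otimes B)$ with $L^na=0$ and $L^{n-1}a\neq0$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:key} implies Theorem \ref{thm:tensor}]
The lower bound follows from Lemma \ref{lem:basic}(1). The tensor product of injective resolutions of $A$ and $B$ is an injective resolution of $A\otimes B$. By Lemma \ref{lem:basic}(3), any two algebras therefore satisfy
\begin{equation}\label{eq:upper}
\phidim(A\otimes B)\leq\id\,A+\id\,B.
\end{equation}
This is the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $n\leq\id\,A$, there is an $A$-module $M$ with $\Ext^n_A(M,A)\neq0$. Let $(P,d)$ be a projective resolution of $M$, and let $\xi:P_n\to A$ be a cocycle which is not a coboundary. Since $n\leq\gldim B$, some $B$-module has a \emph{minimal} projective resolution $(Q,d)$ with $Q_n\neq0$. For $i\geq0$, put
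$$F_i=\bigoplus_{j=0}^nP_{n+i-j}\otimes Q_j,\qquad G_i=A\otimes Q_i.$$
We give $G$ the differential $\partial=1\otimes d$, and $F$ the differential
$$\partial(p\otimes q)=(-1)^jdp\otimes q+p\otimes dq\qquad(q\in Q_j).$$
Up to reindexing, $F$ is the part in degrees at least $n$ of the tensor product of $P$ with the complex $Q_0\leftarrow\cdots\leftarrow Q_n$. By the K\"unneth formula, that tensor product has no homology in degrees greater than $n$. So $F$ and $G$ are complexes of projective $A\otimes B$-modules which are exact in positive degrees.

For $i\leq n$, let $f_i:F_i\to G_i$ be $\xi\otimes1$ on the summand $P_n\otimes Q_i$ and zero on the other summands. For $i>n$, let $f_i=0$. Since $\xi d=0$, this is a chain map. It induces morphisms
$$g_i:F_i/\partial F_{i+1}\longrightarrow G_i/\partial G_{i+1}\qquad(i\geq0).$$
Put $a=\delta(g_0)$. By Lemma \ref{lem:delta}(4), we have $L^ia=\delta(g_i)$. By Lemma \ref{lem:delta}(3), it remains to show that $g_n$ factors through a projective and that $g_{n-1}$ does not.

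The first claim holds because $f_n\partial=\partial f_{n+1}=0$, so that $g_n$ factors through $G_n$.

Suppose that $g_{n-1}$ factors through a projective. Then it lifts to $G_{n-1}$. That is, there is $h:F_{n-1}\to G_{n-1}$ such that $h\partial=0$ and $f_{n-1}-h$ has image in $\partial G_n$. Write $f_{n-1}-h=\partial s$ with $s:F_{n-1}\to G_n$. Then $\partial(f_n-s\partial)=h\partial=0$, so exactness and minimality give
$$(f_n-s\partial)(F_n)\subseteq\partial G_{n+1}\subseteq A\otimes\rad Q_n.$$
Choose $q\in Q_n$ and a linear form $\lambda:Q_n\to K$ with $\lambda(\rad Q_n)=0$ and $\lambda(q)=1$. For all $p\in P_n$ we obtain
$$\xi(p)=(1\otimes\lambda)f_n(p\otimes q)=(-1)^n(1\otimes\lambda)s(dp\otimes q)+(1\otimes\lambda)s(p\otimes dq).$$
The last term vanishes, since $dq\in\rad Q_{n-1}$ and $s$ is $B$-linear. Hence $\xi=td$, where $t:P_{n-1}\to A$ is the $A$-linear map $t(p')=(-1)^n(1\otimes\lambda)s(p'\otimes q)$. This contradicts the choice of $\xi$.
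\end{proof}

Part (1) of Theorem \ref{intro:tensor} follows because a non-semisimple self-injective algebra has infinite global dimension. Part (2) follows by applying the theorem to both orders of the factors.

\begin{example}\label{ex:HI}
The algebra $A$ of \cite{HI} has radical square zero and arrows $1\to2$, $2\to3$, $2\to4$, $3\to1$, $4\to1$. Write $S_i$ and $P_i$ for its simple and indecomposable projective modules. We have $\Omega S_3\cong S_1\cong\rad P_4$ and $\Hom(P_3,P_4)=0$, so $\Ext^1(S_3,P_4)\neq0$. Since $\Omega^3S_3\cong S_3\oplus S_4$, it follows that $\Ext^{3k+1}(S_3,A)\neq0$ for all $k\geq0$. Thus $\id\,A=\infty$, and $\phidim(A\otimes B)=\infty$ for every $B$ of infinite global dimension. The case $B=A_3^{CT}$ is the main theorem of \cite{HI}.
\end{example}

We now ask whether the hypothesis on $B$ is needed, and whether the upper bound is attained. Both questions can be answered using one-point extensions.

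\begin{lemma}\label{lem:onepoint}
Let $N$ be a $\Lambda$-module and let $\Gamma=\left(\begin{smallmatrix}\Lambda&N\\0&K\end{smallmatrix}\right)$.
\begin{enumerate}
\item We have $\id_\Lambda N\leq\id\,\Gamma\leq1+\max\{\id\,\Lambda,\id_\Lambda N\}$.
\item If $\gldim B=b<\infty$, then $\phidim(\Gamma\otimes B)\leq\id\,\Lambda+2b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the idempotent in the lower right corner. The $\Lambda$-modules are the $\Gamma$-modules killed by $e$, and they have the same projective covers over both algebras. The same holds after tensoring the algebras with $B$.

(1) For a $\Lambda$-module $X$ we have $\Ext^i_\Gamma(X,\Gamma)\cong\Ext^i_\Lambda(X,\Lambda\oplus N)$. Moreover, the syzygy of any $\Gamma$-module is a $\Lambda$-module.

(2) The functor $X\mapsto eX$ sends minimal projective resolutions over $\Gamma\otimes B$ to minimal projective resolutions over $B$. So $e\Omega^{b+1}X=0$ for all $X$, and the image of $L^{b+1}$ lies in the $L$-stable subgroup $K_0(\Lambda\otimes B)$. Lemma \ref{lem:basic}(1) gives $\phidim(\Gamma\otimes B)\leq b+1+\phidim(\Lambda\otimes B)$. Now apply \eqref{eq:upper}.
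\end{proof}

Recall that the \emph{Gorenstein symmetry conjecture} asserts that every algebra with $\id\,\Lambda<\infty$ is Gorenstein.

\begin{proposition}\label{prop:sharp}\
\begin{enumerate}
\item There is an algebra $A$ with $\id\,A=\infty$ such that $\phidim(A\otimes B)<\infty$ for every $B$ of finite global dimension.
\item The equality $\phidim(A\otimes B)=\id\,A+\id\,B$ holds for all $K$-algebras $A,B$ of infinite global dimension if and only if the Gorenstein symmetry conjecture holds over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{lem:onepoint} with $\Lambda=C$ and $N=K$.

(2) Write $D=\Hom_K(-,K)$, and first assume the conjecture. If $\id\,A$ or $\id\,B$ is infinite, the equality follows from Theorem \ref{thm:tensor}. Otherwise both algebras are Gorenstein. The two self-injective dimensions of a Gorenstein algebra agree \cite{Zaks}, so $\pd\,DA=\id\,A$ and $\pd\,DB=\id\,B$. The K\"unneth formula gives $\phi(DA\otimes DB)=\pd(DA\otimes DB)=\id\,A+\id\,B$, so \eqref{eq:upper} is an equality.

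Conversely, suppose that $\id\,\Lambda=n<\infty$ and $\pd\,D\Lambda=\infty$. Put $N=\Omega^{n+3}D\Lambda$. This module has finite injective dimension, since $D\Lambda$ and the projectives do, and $\Ext^{n+3}_\Lambda(D\Lambda,N)\neq0$. Let $A$ be the one-point extension of $\Lambda$ by $N$. It has infinite global dimension, and Lemma \ref{lem:onepoint} gives
$$\phidim(A\otimes B_0)\leq n+3\leq\id\,A<\infty.$$
The algebra $B=B_0\times C$ has infinite global dimension and $\id\,B=1$. However,
$$\phidim(A\otimes B)=\max\{\phidim(A\otimes B_0),\phidim(A\otimes C)\}=\id\,A,$$
so the equality fails.
\end{proof}

\section{Computations for the Smallest Counterexample}\label{sec:six}

In this section we prove the following.

\begin{theorem}\label{thm:six}
We have $\phidim(R\otimes C)=\infty$. Every algebra of dimension at most five has finite $\phi$-dimension.
\end{theorem}

The first statement already follows from Theorem \ref{thm:tensor}, since $\id\,R=\infty$. We give a second, explicit proof, because Section \ref{sec:finite} requires modules which are free over $C$. These are the 1-periodic counterparts of the exact complexes used in \cite{HI}.

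\begin{definition}
Let $V$ be the vector space with basis $x,y$, and let $W$ be a finite dimensional module over the free algebra $K\langle x,y\rangle$.
\begin{enumerate}
\item Let $M(W)$ be the free $C$-module $C\otimes W$, made into an $R\otimes C$-module by $v(c\otimes w)=zc\otimes vw$ for $v\in V$.
\item Let $\sigma W$ be the space $V\otimes W$, made into a $K\langle x,y\rangle$-module by $u(v\otimes w)=-u\otimes vw$ for $u,v\in V$.
\item For $n\geq1$, let $W_x=K[x]/(x^{n+1})$ with $y$ acting as zero, and let $W_y=K[y]/(y^{n+1})$ with $x$ acting as zero. Put $X_n=M(W_x)$ and $Y_n=M(W_y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:shift}
We have $\Omega M(W)\cong M(\sigma W)$. Moreover, $[M(W)]=[M(W')]$ if and only if $W\cong W'$.
\end{lemma}

\begin{proof}
The multiplication map $R\otimes C\otimes W\to M(W)$ is a projective cover. Define a $C$-linear injection $\iota:M(\sigma W)\to R\otimes C\otimes W$ by
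$$\iota(c\otimes v\otimes w)=v\otimes c\otimes w-1\otimes zc\otimes vw.$$
Its image lies in the kernel of the cover, and both have dimension $4\dim W$. For $u\in V$ we have
$$u\,\iota(c\otimes v\otimes w)=-u\otimes zc\otimes vw=\iota(-zc\otimes u\otimes vw),$$
so $\iota$ is also $R$-linear. This proves the first statement.

The module $M=M(W)$ is killed by $xz$, so it has no nonzero projective summand. Its class therefore determines it. We recover $W$ as $M/zM$, on which $v\in V$ acts by $v:M/zM\to zM$ followed by the inverse of $z:M/zM\to zM$.
\end{proof}

\begin{proposition}\label{prop:XY}
For $n\geq1$ we have $\Omega^nX_n\cong\Omega^nY_n$ and $[\Omega^{n-1}X_n]\neq[\Omega^{n-1}Y_n]$.
\end{proposition}

\begin{proof}
We identify $\sigma^jW$ with $V^{\otimes j}\otimes W$, and use the words of length $j$ in $x,y$ as a basis of $V^{\otimes j}$. By induction on $j\geq1$, the action is
$$u(v_1\cdots v_j\otimes w)=(-1)^j\,uv_1\cdots v_{j-1}\otimes v_jw.$$
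On $\sigma^{n-1}W$ this gives $x^n(\alpha\otimes w)=\pm x^{n-1}\otimes x\alpha w$. Hence $x^n$ kills $\sigma^{n-1}W_y$, but it does not kill $x^{n-1}\otimes1\in\sigma^{n-1}W_x$. These two modules are therefore not isomorphic.

Now consider $\sigma^nW_x$. For a word $\alpha$ of length $n$, let $t(\alpha)$ be the largest $i$ such that $\alpha$ ends in $x^i$. For a word $\beta$ of length $i$ we have
$$\beta(\alpha\otimes1)=\begin{cases}\pm\beta\alpha'\otimes x^i&\text{if }\alpha=\alpha'x^i,\\0&\text{if }i>t(\alpha).\end{cases}$$
Each basis vector $\gamma\otimes x^i$ arises from exactly one pair $(\alpha,\beta)$, found by splitting off the first $i$ letters of $\gamma$. Therefore
$$\sigma^nW_x\cong\bigoplus_\alpha K\langle x,y\rangle/(x,y)^{t(\alpha)+1}.$$
Interchanging $x$ and $y$ preserves each summand up to isomorphism, so $\sigma^nW_x\cong\sigma^nW_y$. Both claims now follow from Lemma \ref{lem:shift}.
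\end{proof}

We will twice use the following observation.

\begin{lemma}\label{lem:torsionless}
Every submodule of a free $R$-module lies in $\add(R\oplus K)$.
\end{lemma}

\begin{proof}
Let $X$ be a submodule of a free module $F$. If $X\subseteq\rad F$, then $X$ is semisimple. Otherwise $X$ contains a basis element of $F$. We split off the free summand which it generates and use induction on the rank of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
The first statement follows from Proposition \ref{prop:XY} and Lemma \ref{lem:basic}(1).

Let $\dim\Lambda\leq5$. Extension of scalars to the algebraic closure induces a map on $K_0$ which commutes with $L$. This map is injective. Indeed, a stable isomorphism between the extensions of $X$ and $Y$ is defined over an extension field of some finite degree $r$, and restricting scalars gives $r[X]=r[Y]$. We may thus assume that $K$ is algebraically closed. We may also assume that $\Lambda$ is basic and connected, and so given by a connected quiver with relations. Let $J=\rad\Lambda$.

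Suppose that the quiver has at least two vertices. We claim that $\Lambda$ is a monomial relation algebra. This is clear if $J^2=0$ or if there is only one arrow. Otherwise there are exactly two vertices and two arrows, and $J^3=0$. At most one arrow is a loop, so no two distinct paths of length two are parallel, and the claim follows. Monomial relation algebras have finite $\phi$-dimension by \cite[Corollary 3.9]{LM}.

Now let $\Lambda$ be local, and let $I=\{a\in\Lambda\mid aJ=0\}$ be its right socle. Every syzygy embeds in some $J^{\oplus m}$, and so is a $\Lambda/I$-module. If $\dim I=1$, then $\Lambda$ is self-injective and Lemma \ref{lem:basic}(3) applies. Otherwise $\Lambda/I$ is local of dimension at most three, so it is a quotient of $K[t]$ or is isomorphic to $R$. In the former case it has finite representation type and Lemma \ref{lem:basic}(2) applies. We are left with
$$\dim\Lambda=5,\qquad\dim I=2,\qquad\Lambda/I\cong R,\qquad0\neq J^2\subseteq I.$$

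\emph{Case 1: $\dim J^2=2$.} We show that only finitely many indecomposable modules embed in the modules $J^{\oplus m}$, so that Lemma \ref{lem:basic}(2) applies. An $R$-module $X$ is determined by the Kronecker representation $\widehat X=(X/\rad X\rightrightarrows\rad X)$, which is indecomposable if $X$ is. We use the classification of these representations \cite[Section VIII.7]{ARS}.

The representation $\widehat J$ has dimension vector $(2,2)$ and no summand of dimension vector $(0,1)$. If it is not regular, its summands have dimension vectors $(1,2)$ and $(1,0)$. Then $J\cong R\oplus K$, and we conclude by Lemma \ref{lem:torsionless}.

Suppose that $\widehat J$ is regular, and let $X\subseteq J^{\oplus m}$ be indecomposable and not simple. The kernel of $\widehat X\to\widehat J^{\oplus m}$ is supported at the source vertex. It is thus an injective summand of $\widehat X$, and so is zero. Hence $\widehat X$ is preprojective or regular. If it is preprojective, then $\dim\Hom(\widehat X,\widehat J)=2$ by the Euler form, so $\widehat X$ embeds in $\widehat J^{\oplus2}$. Only finitely many indecomposable preprojectives are this small. If it is regular, then it is uniserial in the abelian category of regular representations, so it embeds in $\widehat J$. It then has regular length at most two and lies in one of at most two tubes, which again leaves finitely many possibilities.

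In the remaining cases $\dim J^2=1$. Multiplication is then a bilinear form on the three-dimensional space $J/J^2$, with one-dimensional left kernel $I/J^2$. Its right kernel is spanned by the class of some $w\in J\setminus J^2$ with $Jw=0$. Any complement $J'$ of $Kw$ in $J$ which contains $J^2$ gives a decomposition of left modules $J=J'\oplus Kw$. Let $X$ be a $\Lambda/I$-module with projective cover $\Lambda^{\oplus m}$, so that
$$I^{\oplus m}\subseteq\Omega X\subseteq J^{\oplus m}.$$

\emph{Case 2: $w\notin I$.} Choose $J'$ to contain $I$. The intersection of $\Omega X$ with $(Kw)^{\oplus m}$ is a semisimple summand of $J^{\oplus m}$, and hence of $\Omega X$. Its complement is isomorphic to the image $Y$ of $\Omega X$ in $(J')^{\oplus m}$. Since $Y$ contains $I^{\oplus m}$ and $\dim J'/I=1$, an element of $GL_m(K)$ carries $Y$ to $(J')^{\oplus r}\oplus I^{\oplus(m-r)}$ for some $r$. Thus all second syzygies lie in $\add(J'\oplus I\oplus K)$, and Lemma \ref{lem:basic}(2) applies.

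\emph{Case 3: $w\in I$.} Now $Kw$ is an ideal. The algebra $S=\Lambda/Kw$ has one-dimensional right socle $I/Kw$, so it is self-injective. The $\Lambda/I$-modules are precisely the $S$-modules without nonzero free summands. They generate a subgroup of $K_0(\Lambda)$ which contains the image of $L$, and which we identify with $K_0(S)$. For $X$ as above we have $\Omega_\Lambda X\cong\Omega_SX\oplus K^{\oplus m}$.

Let $\mu:K_0(S)\to\mathbb Z$ be the homomorphism which sends the class of a $\Lambda/I$-module to its minimal number of generators. Let $L_S$ be the syzygy operator of $S$, and put $b=[\Lambda/I]$. Then $L_Sb=[K]$ and $\mu(b)=1$, and so
$$La=L_S\big(a+\mu(a)b\big)\qquad(a\in K_0(S)).$$
Suppose $La=0$. As $L_S$ is injective, $a=-\mu(a)b$. Applying $\mu$ gives $2\mu(a)=0$, whence $a=0$. Thus $L$ is injective on its image, and $\phidim\Lambda\leq1$.
\end{proof}

\section{Factors of Finite Global Dimension}\label{sec:finite}

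Let $H$ be the path algebra of the quiver with arrows $1\to2\to3\to4$ and $1\to4$. It has dimension 11. This section is devoted to the following theorem.

\begin{theorem}\label{thm:universal}
Let $A=R\otimes H$. Then $\phidim A\leq2$, and $\phidim(A\otimes B)=\infty$ for every algebra $B$ which is not semisimple.
\end{theorem}

We begin with the bound on $\phidim A$.

\begin{lemma}\label{lem:hereditary}
For every finite acyclic quiver $\Delta$, we have $\phidim(R\otimes K\Delta)\leq2$.
\end{lemma}

\begin{proof}
Put $\Lambda=R\otimes K\Delta$. A $\Lambda$-module $X$ is a representation $(X_i,X_\alpha)$ of $\Delta$ by $R$-modules. Writing $P_i$ for the indecomposable projective $K\Delta$-modules, we have the standard exact sequence
$$0\to\bigoplus_{\alpha:i\to j}X_i\otimes P_j\xrightarrow{g_X}\bigoplus_iX_i\otimes P_i\to X\to0,\qquad g_X(m\otimes p)=m\otimes p\alpha-X_\alpha m\otimes p.$$
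By Lemma \ref{lem:delta}(2), $L[X]=[E(g_X)]$.

Suppose that $X$ is a syzygy. By Lemma \ref{lem:torsionless}, we may write $X_i=N_i\oplus F_i$ with $N_i$ semisimple and $F_i$ free. The blocks $N_i\to N_j$ of the maps $X_\alpha$ define a $K\Delta$-module $N$, which we view as a $\Lambda$-module via $R\to K$. The modules $F_i\otimes P_j$ are projective. So, up to a map which factors through a projective, $g_X$ is the direct sum of $g_N$ and a zero map between projectives. Lemma \ref{lem:delta}(1) now gives $L[X]=L[N]$.

There is an exact sequence $0\to N^{\oplus2}\to R\otimes N\to N\to0$ whose middle term has projective dimension at most one. By Lemma \ref{lem:basic}(4), $L^2[N]=2L[N]$. Hence $L^2[X]=2L[X]$ for every syzygy $X$; that is, $L^3=2L^2$. It follows that $\ker L^3=\ker L^2$.
\end{proof}

Next we transport the modules $X_n$ and $Y_n$ to other algebras. The comparison of syzygies through $\Ext$ functors follows the approach of \cite{FLM}, and rests on an argument of Hilton and Rees \cite{HR}.

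\begin{lemma}\label{lem:transfer}
Let $T$ be a $B$-module of finite projective dimension such that $\End_B(T)\cong C$ and $\Ext^i_B(T,T)=0$ for all $i>0$. Then $\phidim(R\otimes B)=\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the category of $R\otimes C$-modules which are free over $C$. It contains the projectives and the modules $X_n,Y_n$, and it is closed under syzygies. Short exact sequences in $\mathcal E$ split over $C$, so $\Phi=T\otimes_C-$ is an exact functor from $\mathcal E$ to $R\otimes B$-modules. Fix $n\geq1$ and put $a=[\Phi X_n]-[\Phi Y_n]$.

Let $d=\pd\,T$. The module $\Phi(R\otimes C)=R\otimes T$ has projective dimension at most $d$. Repeated use of Lemma \ref{lem:basic}(4) gives $L^{d+n}[\Phi X]=L^d[\Phi\Omega^nX]$ for $X\in\mathcal E$. Hence $L^{d+n}a=0$ by Proposition \ref{prop:XY}. By Lemma \ref{lem:basic}(1), it suffices to show that $L^{n-1}a\neq0$.

For $Z\in\mathcal E$, the $B$-module $\Phi Z$ lies in $\add T$. Therefore $\Ext^i_{R\otimes B}(R\otimes T,\Phi Z)\cong\Ext^i_B(T,\Phi Z)$ vanishes for $i>0$ and is naturally isomorphic to $Z$ for $i=0$. Applying $\Phi$ to a projective resolution of $X\in\mathcal E$, we obtain natural isomorphisms
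$$\Ext^i_{R\otimes B}(\Phi X,\Phi Z)\cong\Ext^i_{R\otimes C}(X,Z).$$

Suppose that $L^{n-1}a=0$, so that $\Ext^n(\Phi X_n,-)\cong\Ext^n(\Phi Y_n,-)$. Putting $X=\Omega^{n-1}X_n$ and $Y=\Omega^{n-1}Y_n$, we get $\Ext^1(X,-)\cong\Ext^1(Y,-)$ as functors on $\mathcal E$. If $P$ is the projective cover of $X$, there is a presentation
$$\Hom(P,-)\to\Hom(\Omega X,-)\to\Ext^1(X,-)\to0$$
with $P,\Omega X\in\mathcal E$. By Yoneda's lemma, the natural transformations $\Ext^1(X,-)\to\Ext^1(Y,-)$ on $\mathcal E$ form the group
$$\ker\big(\Ext^1(Y,\Omega X)\to\Ext^1(Y,P)\big)\cong\sHom(Y,X).$$
In other words, each is induced by a unique stable morphism $Y\to X$. The same holds for any two objects of $\mathcal E$, so our isomorphism of functors gives $[X]=[Y]$. This contradicts Proposition \ref{prop:XY}.
\end{proof}

For any algebra $\Lambda$, we regard $\Lambda\otimes B_0$-modules as morphisms $(M_1\to M_2)$ of $\Lambda$-modules. The module constructed next is the universal extension of an exceptional pair, in the sense of Hille and Perling \cite{HP}.

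\begin{lemma}\label{lem:T}
We have $\phidim(R\otimes H\otimes B_0)=\infty$.
\end{lemma}

\begin{proof}
Let $P_i$ be the indecomposable projective $H$-modules. The paths $2\to3\to4$ and $1\to2\to3$ give inclusions $P_4\subseteq P_2$ and $P_3\subseteq P_1$. Put $U=P_2/P_4$ and $W=P_1/P_3$. Their dimension vectors are $(0,1,1,0)$ and $(1,1,0,1)$. For an $H$-module $N$, the groups $\Ext^*_H(U,N)$ are the kernel and cokernel of $N_2\to N_4$, and the groups $\Ext^*_H(W,N)$ are those of $N_1\to N_3$. Hence $U$ and $W$ have endomorphism ring $K$ and no self-extensions, while
$$\Hom_H(U,W)\cong K\cong\Ext^1_H(U,W).$$

Consider the $H\otimes B_0$-modules $E_1=(W\xrightarrow{1}W)$ and $E_2=(0\to U)$. For $M=(M_1\to M_2)$, adjunction gives
$$\Ext^i(E_1,M)\cong\Ext^i_H(W,M_1),\qquad\Ext^i(E_2,M)\cong\Ext^i_H(U,M_2).$$
So $E_1$ and $E_2$ have projective dimension at most one. The only nonzero groups $\Ext^i(E_j,E_k)$ are $\End(E_1)$, $\End(E_2)$, $\Hom(E_2,E_1)$ and $\Ext^1(E_2,E_1)$, and each is one-dimensional. Choose a nonsplit sequence
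$$0\to E_1\xrightarrow{\iota}T\xrightarrow{\pi}E_2\to0.$$
The connecting map $\End(E_2)\to\Ext^1(E_2,E_1)$ is bijective. It follows that $\Ext^*(E_1,T)$ and $\Ext^*(E_2,T)$ are both one-dimensional and concentrated in degree zero. Hence $\dim\End(T)=2$ and $\Ext^i(T,T)=0$ for $i>0$. For a nonzero $h:E_2\to E_1$, the endomorphism $\iota h\pi$ is nonzero and has square zero, so $\End(T)\cong C$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

It remains to pass from $B_0$ to an arbitrary non-semisimple algebra.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Lemma \ref{lem:hereditary} gives $\phidim A\leq2$. Lemma \ref{lem:T} gives $\phidim(A\otimes B_0)=\infty$, and so $\id\,A=\infty$ by \eqref{eq:upper}.

Let $B$ be non-semisimple. By Morita invariance we may assume that $B$ is basic. Let $J=\rad B$, and let $e_1,\ldots,e_m$ be a complete set of primitive orthogonal idempotents. If $e_j(J/J^2)e_i=0$ for all $i\neq j$, then $B$ is a product of local algebras. It then has infinite global dimension, and Theorem \ref{thm:tensor} applies.

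Otherwise we may choose $r\in e_2Je_1\setminus J^2$, after renumbering. Put $e=e_1+e_2$ and identify $B_0$ with the span of $e_1,e_2,r$ in $eBe$. The algebra $B$ has a quotient
$$\overline B=\begin{pmatrix}D_1&0\\N&D_2\end{pmatrix},\qquad D_i=e_i(B/J)e_i,\quad N=e_2(J/J^2)e_1,$$
which contains $B_0$ as a unital subalgebra. The $D_i$ are division algebras, so multiplication by $r$ embeds both in $N$. The subspaces $rD_1$ and $D_2r$ of $N$ both contain $r$. A $K$-basis of $N$ adapted to these two subspaces gives an isomorphism of $B_0$-bimodules
$$\overline B\cong B_0^{\oplus s}\oplus(B_0e_1\otimes e_1B_0)^{\oplus t}\oplus(B_0e_2\otimes e_2B_0)^{\oplus u}\oplus(B_0e_2\otimes e_1B_0)^{\oplus v},$$
where $s=\dim(rD_1\cap D_2r)\geq1$. In particular, $\overline B$ is a projective left $B_0$-module.

The functors $\Phi=Be\otimes_{B_0}-$ and $\Psi=\overline B\otimes_B-$ therefore preserve projectives, and induce homomorphisms
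$$K_0(A\otimes B_0)\xrightarrow{\Phi}K_0(A\otimes B)\xrightarrow{\Psi}K_0(A\otimes B_0).$$
For $M=(M_1\to M_2)$ we have
$$\Psi\Phi M\cong M^{\oplus s}\oplus(M_1\xrightarrow{1}M_1)^{\oplus t}\oplus(0\to M_2)^{\oplus u}\oplus(0\to M_1)^{\oplus v}.$$
We claim that $\Phi$ is injective on $K_0(A\otimes B_0)$. Suppose $\Phi a=0$, and let $a_i\in K_0(A)$ be the image of $a$ under $[M]\mapsto[M_i]$. Evaluating $\Psi\Phi a=0$ at the first vertex gives $(s+t)a_1=0$, so $a_1=0$. The second vertex then gives $(s+u)a_2=0$, so $a_2=0$. Hence $sa=\Psi\Phi a=0$, which proves the claim.

Since $B_0$ is hereditary, a syzygy over $A\otimes B_0$ is projective over $B_0$. Its projective cover thus splits over $B_0$, and the corresponding short exact sequence remains exact after applying $\Phi$. So $\Phi L=L\Phi$ on the image of $L$. Because $\phidim(A\otimes B_0)=\infty$, for each $n\geq1$ this image contains an element killed by $L^n$ and not by $L^{n-1}$. Its image under $\Phi$ has the same property, so $\phidim(A\otimes B)=\infty$.
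\end{proof}

\section{Conclusions and Directions for Future Research}\label{sec:conclusion}

Theorem \ref{thm:tensor} settles the finiteness of $\phidim(A\otimes B)$ when both factors have infinite global dimension. In this setting we also know the exact value if one factor is self-injective, if both are Gorenstein, or if one has infinite self-injective dimension. We have not determined the value in the remaining case, where a factor has finite self-injective dimension on exactly one side. By Proposition \ref{prop:sharp}(2), the formula $\phidim(A\otimes B)=\id\,A+\id\,B$ holds for all such pairs precisely when this case never occurs. A proof of the Gorenstein symmetry conjecture is claimed in the preprint \cite{Li}. We have not verified it, and nothing above depends on it.

When $B$ has finite global dimension, the finiteness of $\phidim(A\otimes B)$ depends on more than the finiteness of $\phidim A$ and $\id\,A$, as Section \ref{sec:finite} shows. We do not have a complete criterion even for $A=R$. Lemma \ref{lem:hereditary} gives finiteness when $B$ is a path algebra, while Lemma \ref{lem:T} shows that it can fail when $B$ is a tensor product of two path algebras. It would be interesting to describe the algebras $B$ with $\phidim(R\otimes B)<\infty$ in terms of their derived categories.

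\end{document}
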